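# Exactly Solvable Chaos and Hypertranscendence of Invariant Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addition theorems of elliptic functions give rational ergodic maps of an interval with algebraic invariant densities. A converse is proved here under a very weak notion of explicitness. Suppose that a real rational map of degree at least two preserves a probability density which piecewise satisfies algebraic differential equations, linear or not. Then the map is a Lattès map, or its Julia set is a circle or an arc, and the density belongs to a short list of algebraic functions. Nothing is assumed about expansion, ergodicity or the complex critical orbits.

## 1. Introduction

Few chaotic maps have an invariant density that can be written down. The first example, $4x(1-x)$, is due to Ulam and von Neumann [1]. Extending a construction of Katsura and Fukuda [2], Umeno [3, 4] showed that multiplication formulas of elliptic functions give ergodic rational maps of $[0,1]$ with densities $c/\sqrt{\Pi(x)}$, where $\deg\Pi\le4$. These are real Lattès maps [5].

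In [4] it is also asserted that all rational ergodic maps with explicit densities arise in this way, and that hyperelliptic densities do not occur. The argument offered rests on theorems about commuting maps and addition formulas, which do not apply to a single map with a given density. Further families with explicit densities were in fact found later [6, 7]; see also [8].

Two kinds of rigidity theorem come close to a converse. Zdunik [9] characterized Lattès maps by their measure of maximal entropy on the sphere. Ritt [10] and Becker and Bergweiler [11] showed that the linearizing functions of a rational map are, with classical exceptions, *hypertranscendental*: they satisfy no algebraic differential equation. Similar results hold for linear difference and iterative equations [12, 13]. All these equations involve the iterates of one substitution. The Frobenius–Perron equation is a sum over several inverse branches, which do not commute.

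The purpose of this paper is to prove the corresponding dichotomy for the Frobenius–Perron equation: a piecewise analytic invariant density of a real rational map is either in an explicit algebraic list or has a hypertranscendental piece.

## 2. Construction

Let $\mathbb P$ be the Riemann sphere and $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$. Let $f\in\mathbb R(x)$ have degree $d\ge2$ and Julia set $J$. We call $f$ *exceptional* if it is a Lattès map or is conjugate to $z^{\pm d}$ or to a signed Chebyshev polynomial. This holds for $f$ exactly when it holds for an iterate [5].

A function $y$ is *differentially algebraic* if $Q(x,y,y',\dots,y^{(N)})=0$ for some nonzero complex polynomial $Q$. Elementary, elliptic, hypergeometric and Painlevé functions are examples. The class is closed under arithmetic operations, integration, composition and inversion.

**Theorem 1.** *Let $\mu=\rho\,dx$ be an $f$-invariant probability measure on $\hat{\mathbb R}$. Suppose that $\rho$ is real analytic and differentially algebraic on each component of the complement of a finite set. Then one of the following holds.*

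*(a) The map $f$ is a Lattès map, and on each of finitely many intervals*
$$\rho(x)=c_j\prod_v|x-v|^{1/\nu_v-1},\qquad c_j\ge0 .$$
*Here $v$ runs over the finite postcritical points. The orders $\nu_v$, including the one at $\infty$ if present, are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.*

*(b) After a real Möbius conjugation, $J=[0,1]$ and $\rho=1/(\pi\sqrt{x(1-x)})$.*

*(c) $J=\hat{\mathbb R}$, and after a real Möbius conjugation $\rho=1/(\pi(1+x^2))$.*

Maps of an interval are included by extending $\rho$ by zero. The proof is completed in Section 5. In this section we construct an analytic continuation of $\omega=\rho\,dx$ to the sphere, using only piecewise analyticity.

Let $X$ be the support of $\mu$. It is a finite union of closed arcs or the whole circle, and $f(X)=X$.

**Lemma 1.** *Either $X=\hat{\mathbb R}$ and $\int\omega$ conjugates $f$ analytically to an irrational rotation, or there is a finite set $F\subset X$, with $f(F)\subset F$ and $|F|\ge3$, having the following properties. Let $I_j$ be the components of $X\setminus F$, and put $\omega_j=\omega|_{I_j}$. Let $S_n(j)$ be the set of branches of $f^{-n}$ on $I_j$ with values in $X$, called real branches.*

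*(i) The form $\omega_j$ is analytic and positive. At each end it has a convergent Puiseux expansion with leading term $ct^{\alpha-1}dt$, where $0<\alpha\le1$.*

*(ii) Each $g\in S_n(j)$ maps $I_j$ diffeomorphically into some $I_{i(g)}$, and*
$$\omega_j=\sum_{g\in S_n(j)}\pm\,g^*\omega_{i(g)}.\tag{1}$$

*(iii) The weights $p_g=|g^*\omega/\omega|$, $g\in S_n(j)$, tend to zero uniformly as $n\to\infty$. All periodic points in $X$ are repelling, and $X\subset J$.*

*(iv) If $X\ne J$, then $s_n:=\max_j|S_n(j)|=o(d^n)$.*

**(Proof of Lemma 1)**

A *half-point* is a point together with a side on which it is approached by $X$. The map $f$ acts surjectively on half-points.

A half-point $p$ of period $q$ has a preimage under $f^q$ other than itself. Otherwise the local inverse $g$ would satisfy $\mu(p,x)=\mu(p,g(x))$, forcing $g(x)=x$. Consequently every nonempty backward invariant set of half-points is infinite.

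Let $F_0$ be the finite set where $\omega$ is not analytic. Consider the half-points at which $\liminf_{r\to0}\mu(\text{one-sided interval of length }r)/r=0$. They form a backward invariant set, which can accumulate only at $F_0$. Its one-sided accumulation points form a finite backward invariant set, so there are none. The set itself is therefore finite, and so empty. Thus every half-point satisfies a lower bound $\mu\ge cr$.

At a forward image of a critical point in $X$, this gives $\mu\ge cr^{1/2}$ on one side. Such images therefore lie in $F_0$. Every point of $F_0$ has a preimage in $X$ that is critical or lies in $F_0$, so it is postcritical or periodic. Hence the forward orbits of $F_0$ and of the critical points in $X$ form a finite set $F$.

If $X$ contains no periodic point, then $F$ is empty and $f$ is a circle diffeomorphism preserving a positive analytic form. This is the first alternative. Otherwise add to $F$ a periodic orbit and finitely many of its preimages in $X$, so that $|F|\ge3$. Now (ii) follows from the invariance of $\mu$ and $F$.

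For (i), put $m(x)=\mu(p,x)$ at a half-point $p$. If $m$ has a convergent Puiseux expansion at all preimages of $p$, it has one at $p$. By induction this settles the nonperiodic half-points over $F$. At a periodic one we have
$$m=m\circ g+k,$$
where $g$ is the local inverse of the return map, $k$ is a convergent Puiseux series vanishing at $p$, and $k(x)\ge c|x-p|$. So $g$ moves points towards $p$, and $m=\sum_{l\ge0}k\circ g^l$. The multiplier $\lambda$ of $p$ is at least $1$. If $\lambda=1$, then $|g^l(x)-p|\ge c'/l$ and the sum diverges. Thus $\lambda>1$, and the sum converges as a Puiseux series. The lower bound on $\mu$ gives positivity and $\alpha\le1$.

For (iii), the weights extend continuously to $\bar I_j$ and sum to $1$, and $\max_gp_g$ is nonincreasing in $n$. Suppose this maximum stays equal to $1$ at some point. Then some backward orbit of half-points has weight $1$ at each step.

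If that orbit stays over $F$, it is periodic, and its weight around the cycle is $\lambda^{-\alpha}<1$. Otherwise it eventually visits only intervals with a single real branch. Some branch of an iterate then maps an $I_i$ into itself preserving $\mu$, and its square is the identity. Both cases are impossible.

By compactness, $\sup p_g<1$ at some level, so the weights decay exponentially. In particular, periodic points in $X$ are repelling. The intervals $g(I_j)$ cover $X$ up to a finite set, shrink uniformly, and are mapped by $f^n$ onto the $I_j$. Hence $X\subset J$.

Finally, if $|S_n(j)|=d^n$ for some $j$ and all $n$, then $X$ contains full backward orbits, and $J\subset X$. Otherwise $s_n<d^n$ for some $n$, and (iv) follows from $s_{n+l}\le s_ns_l$.

**(End of proof)**

Assume the second alternative. For $I_j=(a,b)$, let $\sigma_j$ be the spherical metric multiplied by
$$\operatorname{dist}(x,a)^{\alpha_a-1}\operatorname{dist}(x,b)^{\alpha_b-1},$$
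with the exponents from (i). On $I_j$ it is comparable to $|\omega|$. By (iii), real branches of high level have derivative at most $1/4$ on $I_j$ in these metrics. By continuity, and by the Puiseux expansions at the ends, the derivative is at most $1/2$ at nearby complex points.

Replace $f$ by any sufficiently high iterate. Call a path *short* if it starts in some $I_j$, avoids $F$, and has $\sigma_j$-length at most $\delta$. For small $\delta$, each real branch of $f^{-1}$ lifts a short path to a path of at most half its length. By (i), $\omega_j$ continues along every path of sufficiently small diameter that starts in $I_j$ and avoids $F$. We choose $\delta$ so that this includes all short paths.

Let $T_n$ denote the set of all $d^n$ local branches of $f^{-n}$. Put $\sigma=\max_j\sigma_j$, and define a conformal metric $\kappa$ on $\mathbb P$ by
$$\kappa^2=\sum_{n\ge0}\frac1{(n+1)^2}\sum_{g\in T_n}(g^*\sigma)^2 .$$
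The metric $\sigma$ has finite area, and each inner sum has that same area. So $\kappa$ has finite area.

Let $P$ be the union of $F$ and the forward orbits of all critical values. A rectifiable path is *tame* if it avoids $P$ and has finite $\kappa$-length. Lifts of tame paths are tame, because $g^*\kappa\le2\kappa$ for $g\in T_1$. Let $G$ be the union of the nonconstant tame paths. We need two facts about $G$.

* Almost every horizontal or vertical segment is tame, and every nonconstant path crosses such a segment. So in any domain, two points of $G$ can be joined by a tame path in any given homotopy class.
* The nonconstant paths that are not tame form a family of conformal modulus zero. So a compact set disjoint from $G$ has zero capacity, and hence Hausdorff dimension zero [14].

The next lemma is modelled on Gross's star theorem.

**Lemma 2.** *The form $\omega_j$ continues analytically along every tame path $\beta$ starting in $I_j$. The lengths of the lifts $g\beta$, $g\in S_n(j)$, tend to zero uniformly as $n\to\infty$.*

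**(Proof of Lemma 2)**

Let $t_n$ be the largest $t\in[0,1]$ such that all real lifts of level $n$ of $\beta|_{[0,t]}$ are short. Then $t_n\le t_{n+1}$. If $t_{n+1}<1$, some lift of level $n+1$ has length $\delta$ on $[0,t_{n+1}]$ and length at most $\delta/2$ on $[0,t_n]$. Hence $\beta|_{[t_n,t_{n+1}]}$ has $\kappa$-length at least $\delta/(2n+4)$.

These bounds have a divergent sum, so $t_n=1$ for some $n$. Equation (1) then gives the continuation, and each further level halves the lengths.

**(End of proof)**

For $x\in G$, let $\Omega_x$ be the set of germs at $x$ obtained in this way from all the $\omega_j$. Continuing (1) along $\beta$ gives each $w\in\Omega_x$ an *expansion* of every level $n$:
$$w=\sum_{g\in S}\pm\,g^*w_g,\qquad S\subset T_n,\quad|S|\le s_n,\quad w_g\in\Omega_{g(x)}.\tag{2}$$

## 3. Examples of exactly solvable chaos

The maps of [2, 3, 4] built from elliptic functions belong to case (a), with orders $(2,2,2,2)$. The multiplication formulas of $\cot$ belong to case (c).

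Case (b) contains more than the Chebyshev maps. For $-1<a<1$, the Blaschke product $z(z+a)/(1+az)$ preserves arc length on the circle $z=e^{i\theta}$. In the variable $x=\sin^2(\theta/2)$ it becomes
$$f_a(x)=\frac{4x(1-x)}{(1+a)^2-4ax},$$
which therefore preserves the Ulam–von Neumann density. Its multiplier at $\infty$ is $a$, so it is not exceptional for $a\ne0$. Families of this kind appear in [6, 7].

By Theorem 1, the following table is complete up to real Möbius conjugation.

| Rational mappings | Julia set | Differentially algebraic densities |
|---|---|---|
| Lattès maps of type $(2,2,2,2)$ | sphere | $c_j\lvert\Pi(x)\rvert^{-1/2}$, with $\deg\Pi=3$ or $4$ |
| Other Lattès maps | sphere | $c_j\prod_v\lvert x-v\rvert^{1/\nu_v-1}$ |
| Interval quotients of Blaschke products with an interior fixed point | arc | $1/(\pi\sqrt{x(1-x)})$ |
| Blaschke products with an interior fixed point, and their reciprocals | circle | $1/(\pi(1+x^2))$ |

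**Corollary.**

1. *A real polynomial of degree at least two with a piecewise differentially algebraic invariant density is conjugate to a signed Chebyshev polynomial. For $rx(1-x)$ with $0<r\le4$, this forces $r=4$.*
2. *If a rational map preserves a circle and is expanding on it, its analytic invariant density is hypertranscendental, unless the map is Lattès or the circle is its Julia set.*
3. *No real rational map of degree at least two preserves a density of the form $c/\sqrt{\Pi(x)}$ on an interval, with $\Pi$ squarefree and $\deg\Pi\ge5$.*

For the first statement, only case (b) is possible, and a polynomial whose Julia set is a segment is conjugate to a signed Chebyshev polynomial. The second is immediate. For the third, the forms in Theorem 1 have at most four branch points.

## 4. Ritt, Levin and Nori's theorems

We use three published results.

**Ritt's theorem** [10]. *If the Poincaré linearizing function of $f$ at a repelling periodic point is differentially algebraic, then $f$ is exceptional.*

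**Levin's theorem** [16, 17]. *Let $f$ be nonexceptional, with measure of maximal entropy $\mathfrak m$, and let $D$ be a disk centred on $J$. Consider a normal family of holomorphic maps $\tau:D\to\mathbb P$ with $\tau^{-1}J=J\cap D$ and $\tau^*\mathfrak m=\mathfrak m$. If it has no constant limit function, it is finite.*

**Nori's weak Lefschetz theorem** [18, 19]. *Let $q:\mathcal U\to\mathcal S$ be a local biholomorphism from a connected complex surface to a smooth projective surface. Suppose $\mathcal U$ contains a compact irreducible curve of positive self-intersection. Then, for every proper algebraic subset $R\subset\mathcal S$, the image of $\pi_1(\mathcal U\setminus q^{-1}R)$ has finite index in $\pi_1(\mathcal S\setminus R)$.*

Adapting a term of Boshernitzan and Rubel [15], call a family of germs *coherent* if its members satisfy nontrivial algebraic differential equations of bounded order and degree. For forms, this refers to the coefficient of $dx$.

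Coherence can be tested in an ultraproduct of fields of meromorphic germs. Let $\mathcal C$ be its field of constants. A sequence is coherent on a set of the ultrafilter exactly when its class is differentially algebraic over $\mathcal C(x)$. In particular, the differences of members of a coherent family form a coherent family.

**Lemma 3.** *Let $f$ be nonexceptional and let $\mathcal A$ be a coherent family of forms. For all large $n$, there is no nonzero $\eta\in\mathcal A$ with $(f^n)^*\eta\in\mathcal A$.*

**(Proof of Lemma 3)**

Suppose that $\eta_n=a_n(y)dy\ne0$ and $(f^n)^*\eta_n=b_n(x)dx$ lie in $\mathcal A$ for infinitely many $n$. In the ultraproduct over these $n$, let $u,a,b$ be the classes of $f^n$, $a_n\circ f^n$, $b_n$. Put $\partial=d/dx$ and $\partial_1=(\partial u)^{-1}\partial$, so that $\partial u=b/a$.

The field generated over $\mathcal C$ by $x$, $u$ and all $\partial_1^ka$, $\partial^kb$ has finite transcendence degree. It is stable under $\partial=(b/a)\partial_1$. Hence $u$ is differentially algebraic, and infinitely many iterates $f^n$ form a coherent family.

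Take a finite repelling periodic point $p$, with period $q$, multiplier $\lambda$ and Poincaré function $\Lambda$. We may assume that these iterates have $n=qk+r$ with $r$ fixed. Then
$$f^n(p+\lambda^{-k}z)\longrightarrow f^r(\Lambda(z)).$$
Affine changes of variable preserve the order and degree bounds. After normalizing the coefficients of the equations and passing to a subsequence, we obtain a nontrivial equation for $f^r\circ\Lambda$. So $\Lambda$ is differentially algebraic, contrary to Ritt's theorem.

**(End of proof)**

The next lemma says that distant inverse branches have almost independent monodromy.

**Lemma 4.** *Let $f$ be nonexceptional, and let $\Sigma\subset\mathbb P$ be a finite set with $s\ge3$ points. Let $C$ range over the irreducible components of all the curves $f^n(y)=f^n(y')$, $n\ge1$. Let $C^\circ$ be the part of the normalization where $y,y'\notin\Sigma$. For all but finitely many $C$, the image of $\pi_1(C^\circ)$ has finite index in $\pi_1(\mathbb P\setminus\Sigma)^2$.*

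**(Proof of Lemma 4)**

Both projections of $C$ have the same degree $k$. Write $g_C$ for its geometric genus. We first show that only finitely many $C$ satisfy
$$2g_C-2\le2(s-2)k.\tag{3}$$

Give $\mathbb P$ area $1$, and fix $4s+1$ disjoint disks $D_i$ centred on $J$. Let $r_i$ be the total ramification of $y$ over $D_i$. Let $a_i$ be the area covered by $y'$, with multiplicity, on the part of $C$ above $D_i$. Under (3), Riemann–Hurwitz gives $\sum r_i\le(2s-2)k$, and also $\sum a_i\le k$. So $2r_i+4a_i<k$ for some $i$.

At most $2r_i$ of the $k$ sheets over $D_i$ belong to ramified components. At most $4a_i$ of the others cover area $\ge1/4$. Thus $C$ contains the graph of a holomorphic map $\tau:D_i\to\mathbb P$ covering area less than $1/4$. Such maps form a normal family.

From $f^n\circ\tau=f^n$ we get $\tau^{-1}J=J\cap D_i$ and $\tau^*\mathfrak m=\mathfrak m$. No limit is constant, because $\mathfrak m$ has continuous local potentials and $\mathfrak m(D_i)>0$. By Levin's theorem there are finitely many $\tau$, and hence finitely many $C$.

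Now suppose that (3) fails. Let $N$ be a multiple of all local degrees of $y$ and $y'$ over $\Sigma$. Take a Galois cover $Y\to\mathbb P$ branched only over $\Sigma$, with all indices there equal to $N$. Let $C_1$ be the normalization of a component of the preimage of $C$ in $Y\times Y$, and let $r$ be its degree over $C$. Let $R$ be the reduced preimage of $(\Sigma\times\mathbb P)\cup(\mathbb P\times\Sigma)$.

By the choice of $N$, the branches of $C_1$ are transverse to $R$ at its smooth points. At the nodes of $R$, their two coordinates vanish to coprime orders. By repeatedly blowing up nodes, and replacing $R$ by its reduced total transform, we obtain a surface $\mathcal S$ on which all branches meet $R$ transversally at smooth points. The class $K+R$ pulls back under both the cover and these blow-ups. Hence
$$K_{\mathcal S}\cdot C_1\le(K_{\mathcal S}+R)\cdot C_1=2(s-2)kr .$$

Let $H$ be the image of $\pi_1(C_1^\circ)$ in $\pi_1(\mathcal S\setminus R)$, and take the covering associated with $H$. Extend it over the smooth points of $R$ on every local sheet where the meridian lifts to a closed loop. This gives a local biholomorphism $\mathcal U\to\mathcal S$.

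By transversality, $C_1$ lifts to $\mathcal U$, birationally onto a compact curve $\hat C$. Adjunction gives
$$\hat C^{\,2}\ge2g_{C_1}-2-K_{\mathcal S}\cdot C_1\ge r\bigl(2g_C-2-2(s-2)k\bigr)>0 .$$
By Nori's theorem, $H$ has finite index in $\pi_1(\mathcal S\setminus R)$. That group has finite index in $\pi_1(\mathbb P\setminus\Sigma)^2$.

**(End of proof)**

## 5. Classification problem of exactly solvable chaos

**(Proof of Theorem 1)**

In the first alternative of Lemma 1 we have $(f^n)^*\omega=\omega$ for all $n$, so $f$ is exceptional by Lemma 3. But $f$ then also has a rotation domain, which is impossible. Hence (i)–(iv) hold.

Suppose $X=J$. A Julia set with finitely many components is connected, so $J$ is an arc or $\hat{\mathbb R}$. There are no parabolic points, by (iii). Thus $f^2$ has an attracting fixed point in the complement of the arc, or in the upper half-plane. Harmonic measure from that point is equivalent to length on $J$, and it is invariant and ergodic by the theory of Blaschke products [20]. It therefore equals $\mu$. Moving the fixed point to $\infty$ or to $i$ gives (b) or (c). Power and Chebyshev maps are covered here, since for them $X$ has interior in $J$, so $f(X)=X$ forces $X=J$.

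Suppose $f$ is a Lattès map. It multiplies the flat metric $\prod|x-v|^{1/\nu_v-1}|dx|$ by $\sqrt d$ [5]. Take densities relative to this metric. The Frobenius–Perron operator of $f^n|_X$ sends functions constant on the intervals $g(I_j)$ of level $n$ to functions constant on each $I_j$. As $n$ grows, the former approximate every $L^1$ function. The operator has norm at most $1$, so the invariant density is constant on each $I_j$. This is (a).

It remains to rule out the case where $f$ is nonexceptional and $s_n=o(d^n)$.

Let $\mathcal A$ be the coherent family of differences of two germs, each satisfying one of the equations of the $\omega_j$. Replace $f$ by an iterate for which Lemma 2 holds, all periodic critical points are fixed, and, by Lemma 3,
$$\eta\in\mathcal A,\quad g\in T_1,\quad g^*\eta\in\mathcal A\quad\Longrightarrow\quad\eta=0.\tag{4}$$

**Step 1. The continuation branches over a finite set only.**

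Call a germ *multivalued in a disk* if some tame loop in that disk changes it. Consider paths $\beta:[0,1)\to\mathbb P$ that start in some $I_j$, are tame on compact subintervals, and converge to a point $y$. Call $\beta$ *branching* if, for every disk $D\ni y$, the germs along the tail of $\beta$ are multivalued in $D$.

*If $\beta$ is branching and $y$ is not a critical value, at least two of its real lifts of level one are branching.* To see this, choose $D$ so small that all branches are univalent on it and the nonbranching lifts give single-valued germs on their images. Take a loop in $D$ that changes the germ by $\eta\neq0$. By (2), $\eta$ is the sum of the changes contributed by the branching lifts. So there is at least one, and exactly one would contradict (4).

*No branching path ends outside $P$.* Suppose $y\notin P$. Choosing two branching lifts at each stage gives an infinite binary tree of branches at $y$. Given $N$, choose a disk $D\ni y$ that contains no critical value of $f^N$ and misses some cycle of length at least three.

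No ray $(g_n)$ of the tree can extend univalently over $D$ for all $n$. Such a sequence would be normal, and by Lemma 2 its limits would be constant on an arc of $\beta$, hence constant. The whole path $g_n\beta$ would then have arbitrarily small diameter and would end outside $F$. By (i), it would not be branching.

Every ray therefore contains a vertex, of some level $n\ge N$, that maps $D$ univalently onto a domain containing a critical value of $f$. These domains are disjoint at a given level, so each level has at most $2d-2$ such vertices, as in [21]. Giving each vertex of level $n$ the mass $2^{-n}$, we get
$$1\le(2d-2)\sum_{n\ge N}2^{-n},$$
which is false for large $N$.

Let $\Sigma$ consist of $F$, the critical values, and the points with at least two preimages in $P$. It is finite, because $P$ is a finite union of forward orbits. By the two statements just proved, no branching path ends outside $\Sigma$.

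Suppose now that a germ is multivalued in a disk $D$ disjoint from $\Sigma$. Then one of its continuations within $D$ is multivalued in an arbitrarily small disk relatively compact in $D$. Otherwise the single-valued sheets over small disks would glue to a covering of $D$, which would be trivial. Repeating this gives nested disks and a branching path ending in $D$, a contradiction.

Hence tame continuation depends only on the homotopy class in $\mathbb P\setminus\Sigma$. Let $M$ be the resulting permutation group of $\Omega_x$. It is finitely generated and has finitely many orbits. Let $V$ be the linear span of $\Omega_x$.

**Step 2. The group $M$ has a nilpotent subgroup of finite index.**

For a level $n$, put $\Sigma_n=\bigcup_{l\le n}f^l(\Sigma)$. Let $\Gamma\subset\pi_1(\mathbb P\setminus\Sigma_n,x)$ be the finite-index subgroup fixing every $g\in T_n$. Lifting loops by $g$ makes $\Gamma$ act on $\Omega_{g(x)}$. Let $K_g$ be the kernel of this action.

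Choose $n$ so that the finitely many exceptions in Lemma 4 all lie in the curve $f^{n-1}(y)=f^{n-1}(y')$. If $f^{n-1}g\ne f^{n-1}g'$, the curve parametrized by $(g,g')$ is not one of them. Thus $K_gK_{g'}$ has finite index in $\Gamma$. Let $\Delta$ be the intersection of these subgroups.

Fix $h\in T_1$. Put $A=\{g\in T_n:f^{n-1}g=h\}$ and $B=T_n\setminus A$. Let $K_A$ and $K_B$ be the corresponding intersections of kernels. By (2), $K_A$ fixes $\Omega_{h(x)}$ pointwise, and $K_B$ fixes $\Omega_{h'(x)}$ pointwise for every $h'\ne h$.

Take a level-one expansion of $w\in\Omega_x$ containing a term $\pm h^*w_h$. For $\gamma\in K_B$,
$$\gamma w-w=\pm h^*(\gamma w_h-w_h).$$
Both sides vanish by (4). So $K_AK_B$ fixes that term.

Put $r=|A||B|$. The $r$th term $\Delta_r$ of the lower central series of $\Delta$ lies in the iterated commutator of the $r$ groups $K_gK_{g'}$ with $(g,g')\in A\times B$. Expand this commutator using $[LL',L'']=[L,L''][L',L'']$, which holds for normal subgroups. Each resulting factor selects $K_g$ or $K_{g'}$ from every pair, and lies in all the groups selected. The selection includes every $g\in A$ or every $g'\in B$. Hence $\Delta_r\subset K_AK_B$.

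This holds for every $h$. So $\Delta_r$ fixes every term of every level-one expansion, and it acts trivially on $\Omega_x$.

**Step 3. The space $V$ is finite-dimensional, and a finite-index subgroup acts unipotently.**

Let $M_0$ be a normal nilpotent subgroup of finite index in $M$, and let $Y_0\to\mathbb P$ be the associated compact Galois cover. Keep the notation of Step 2 with a new, large level $n$. Let $K$ be the kernel of the action of $\Gamma$ on $\Omega_x$. We claim that $KK_g$ has finite index in $\Gamma$ for every $g\in T_n$.

Otherwise $\Gamma/KK_g$ is infinite, finitely generated and virtually nilpotent. A finite-index subgroup of $\Gamma$ then has a nonzero real-valued homomorphism that factors through both actions. Real-valued homomorphisms on finite-index subgroups of the nilpotent group $M_0$ extend to $M_0$. So there are nonzero real cohomology classes $\xi,\xi'$ on $Y_0$, punctured over $\Sigma$, with $\xi=g^*\xi'$ on a common finite cover.

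Each such class is represented by the real part of a unique meromorphic form with at most simple poles at the punctures and purely imaginary residues. This representation commutes with pullback, so the corresponding forms satisfy $\theta=g^*\theta'$. They lie in a fixed finite-dimensional space of algebraic forms, whose branches are coherent. For large $n$ this contradicts Lemma 3, and the claim follows.

Choose a normal subgroup $M_1\subset M$ of finite index contained in the image of every $K_g$. If $a_g\in K_g$ for each $g\in T_n$, the product $\prod_g(a_g-1)$ annihilates every term of (2). Hence the augmentation ideal $\mathfrak a$ of $\mathbb C[M_1]$ satisfies $\mathfrak a^{d^n}V=0$. The group $M_1$ is finitely generated, and $V$ is a finitely generated module over it. Therefore $\dim V<\infty$.

**Step 4. The leading part of $V$ consists of algebraic forms with at most simple poles.**

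Let $m\ge0$ be maximal with $U:=\mathfrak a^mV\ne0$. Let $Y\to\mathbb P$ be the compact Galois cover associated with $M_1$, and let $Y^\circ$ be its part over $\mathbb P\setminus\Sigma$. For $w\in\Omega_x$, the map
$$(a_1,\dots,a_m)\longmapsto(a_1-1)\cdots(a_m-1)w,\qquad a_i\in M_1,$$
is additive in each variable. It defines a tensor $\langle w\rangle\in U\otimes H^1(Y^\circ,\mathbb C)^{\otimes m}$.

This tensor depends only on the $M_1$-orbit of $w$, so only finitely many tensors occur. Each is determined by its restriction to any finite-index subgroup. Applying such products to (2) therefore gives, on a common finite cover,
$$\langle w\rangle=\sum_{g\in S}\pm\,g^*\langle w_g\rangle.\tag{5}$$
Let $U(w)$ be the span of the values of $\langle w\rangle$. The spaces $U(w)$ together span $U$.

The elements of $U$ are fixed by $M_1$. They are therefore holomorphic forms on an open subset of $Y$ containing all points above $G$. Let $Z\subset\mathbb P$ be the set over which some element of $U$ fails to extend holomorphically on $Y$. It is compact and disjoint from $G$, so it has Hausdorff dimension zero.

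Let $y\in Z$, and take $x\in G$ close to $y$. Let $B\subset T_n$ be the set of branches sending $y$ into $Z$. Since $U$ is Galois stable, some $U(w)$ is singular at the point of $Y$ above $y$ next to the base point. By (5), the index set $S$ of an expansion of $w$ meets $B$. The same holds for $\gamma S$ whenever the loop $\gamma$ acts through $M_1$, because then $U(\gamma w)=U(w)$.

The group $\pi_1(\mathbb P\setminus\Sigma_n,x)$ is transitive on $T_n$. Averaging over its finite image in $(M/M_1)\times\operatorname{Sym}(T_n)$ gives
$$\frac1{[M:M_1]}\le\frac{|S|\,|B|}{d^n}.$$
Since $s_n=o(d^n)$, the number of preimages of $y$ in $Z$ under $f^n$, counted with multiplicity, tends to infinity uniformly in $y\in Z$.

Suppose some $y\in Z$ is not a superattracting fixed point. Choose a forward invariant open neighbourhood $O$ of the superattracting fixed points with $y\notin O$. Above $\mathbb P\setminus O$, the local degrees of all iterates are bounded by the product of the local degrees of $f$ at its critical points. By compactness, there are $n$ and $\varepsilon>0$ such that each point of $Z\setminus O$ has two preimages under $f^n$ in $Z\setminus O$ at distance at least $\varepsilon$.

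Choose such pairs repeatedly, starting from $y$, and let $L$ be a Lipschitz constant for $f^n$. A ball of diameter less than $\varepsilon L^{-i}$ contains at most $2^{j-i}$ of the $2^j$ points of generation $j\ge i$. A weak limit of the uniform measures on these generations then shows, by the mass distribution principle, that $\dim Z>0$. This is a contradiction, so $Z$ consists of superattracting fixed points.

Near such a point, choose a coordinate in which $f(z)=z^e$. Write the branches of a finite Galois-stable spanning set of $U$ as $a(z)\,dz/z$. Let $\mathcal M(r)$ be the maximum of all $|a(z)|$ on $|z|=r$. By (5), $U\subset\sum_{g\in T_1}g^*U$. The other preimages of the fixed point are outside $Z$, so
$$\mathcal M(r^e)\le c\,\mathcal M(r)+c .$$
Thus $\mathcal M(r)$ grows at most like a power of $|\log r|$. Each $a$ is a Laurent series in a root of $z$, so it is bounded. The forms in $U$ are therefore meromorphic on $Y$, with at most simple poles.

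**Step 5. The contradiction.**

Forms with simple poles are determined by their cohomology classes on the punctured curve. So we may regard $\langle w\rangle$ as an $(m+1)$-fold tensor of such classes.

On a finite cover $x:Y'\to\mathbb P$ with punctures, every class is uniquely $\xi=\xi_0+[*du]$. Here $\xi_0$ is harmonic on the compact curve, and $u$ is a complex harmonic function with logarithmic poles. Define
$$\|\xi\|=\Bigl(\frac1{\deg x}\int_{Y'}|\xi_0|^2\Bigr)^{1/2}+\frac1{\deg x}\sum|\operatorname{res}\xi| .$$
This norm is unchanged by Galois conjugation and by passing to a larger cover. For $g\in T_n$, applying $g^*$ amounts to replacing $x$ by $f^n\circ x$. It multiplies the two terms by $d^{-n/2}$ and $d^{-n}$ respectively.

In the projective tensor norm, (5) gives
$$\|\langle w\rangle\|\le s_n\,d^{-n(m+1)/2}\max_{w'}\|\langle w'\rangle\| .$$
If $m\ge1$, the right side tends to zero, contradicting $U\ne0$. So $m=0$ and $V=U$. The same estimate for the residue term alone has the factor $s_nd^{-n}$, so all residues vanish. Thus $V$ is a nonzero space of holomorphic forms on $Y$.

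Regard $V$ as a representation, with finite image, of the absolute Galois group of $\mathbb C(x)$. By (2), it is contained in a quotient of the induced representation $f_*V$. By Frobenius reciprocity, for each irreducible constituent $E$ of $V$, the pullback $f^*E$ contains a constituent of $V$. There are finitely many constituents, so some $E$ is contained in $(f^n)^*E$ for some $n\ge1$. The dimensions agree, so $E\cong(f^n)^*E$.

Let $\pi:Y_E\to\mathbb P$ be the Galois cover defined by the kernel of $E$. It carries nonzero holomorphic forms, so its genus is at least one. The isomorphism identifies $Y_E$ with a component of its own pullback by $f^n$. This gives a holomorphic map $\Phi:Y_E\to Y_E$ with
$$\pi\circ\Phi=f^n\circ\pi .$$
Since $\deg\Phi=d^n>1$, the genus is one. Hence $f^n$ is a Lattès map, contrary to the assumption that $f$ is nonexceptional.

**(End of proof)**

## 6. Summary and Discussions

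The completeness assertion of [4] becomes a theorem once two additions are made: the remaining Lattès types, and the Blaschke products together with their interval quotients. It then holds with "explicit" read as "piecewise differentially algebraic". In particular, no finite formula built from elementary, elliptic, hypergeometric or Painlevé functions gives a new piecewise analytic invariant density. The exclusion of hyperelliptic densities suggested in [4] is a special case.

Two questions are not settled here. When the density has several analytic pieces, the theorem shows that at least one is hypertranscendental, but not that all are. Infinite invariant measures, such as that of Boole's transformation, are also not treated, because finiteness of $\mu$ is used to exclude parabolic points in Lemma 1.

## References

1. S. M. Ulam and J. von Neumann, On combination of stochastic and deterministic processes, *Bull. Amer. Math. Soc.* 53 (1947), 1120.
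2. S. Katsura and W. Fukuda, Exactly solvable models showing chaotic behavior, *Physica A* 130 (1985).
3. K. Umeno, Method of constructing exactly solvable chaos, *Phys. Rev. E* 55 (1997); arXiv:chao-dyn/9610009.
4. K. Umeno, Exactly solvable chaos and addition theorems of elliptic functions, arXiv preprint (1997).
5. J. Milnor, On Lattès maps, arXiv:math/0402147.
6. M. A. Jafarizadeh et al., Hierarchy of chaotic maps with an invariant measure, arXiv:nlin/0003036.
7. J. Barnes and J. Hawkins, Families of ergodic and exact one-dimensional maps, *Dyn. Syst.* 22 (2007).
8. J.-R. Luévano and E. Piña, The Schröder functional equation and its relation to the invariant measures of chaotic maps, arXiv:0907.3765.
9. A. Zdunik, Parabolic orbifolds and the dimension of the maximal measure for rational maps, *Invent. Math.* 99 (1990).
10. J. F. Ritt, Transcendental transcendency of certain functions of Poincaré, *Math. Ann.* 95 (1926).
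11. P.-G. Becker and W. Bergweiler, Hypertranscendency of conjugacies in complex dynamics, *Math. Ann.* 301 (1995).
12. B. Adamczewski, T. Dreyfus and C. Hardouin, Hypertranscendence and linear difference equations, arXiv:1910.01874.
13. L. Di Vizio, G. Fernandes and M. Mishna, Inhomogeneous order 1 iterative functional equations with applications to combinatorics, arXiv:2309.07680.
14. M. Vuorinen, *Conformal Geometry and Quasiregular Mappings*, Lecture Notes in Math. 1319, Springer, 1988.
15. M. Boshernitzan and L. A. Rubel, Coherent families of polynomials, *Analysis* 6 (1986).
16. G. M. Levin, Symmetries on Julia sets, *Mat. Zametki* 48 (1990), 72–79, Theorem 1.
17. G. Levin and F. Przytycki, When do two rational functions have the same Julia set?, *Proc. Amer. Math. Soc.* 125 (1997), 2179–2190.
18. M. V. Nori, Zariski's conjecture and related problems, *Ann. Sci. École Norm. Sup.* 16 (1983), 305–344.
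19. T. Napier and M. Ramachandran, The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of Kähler manifolds, arXiv:alg-geom/9712030.
20. J. Aaronson, Ergodic theory for inner functions of the upper half plane, *Ann. Inst. H. Poincaré B* 14 (1978).
21. M. Lyubich, Entropy properties of rational endomorphisms of the Riemann sphere, *Ergodic Theory Dynam. Systems* 3 (1983).
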